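\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ut}[1]{\underline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Undecidability of polynomial error rates for SDEs]{Polynomial error rates for strong approximation of SDEs with energy conserving polynomial drift are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth coefficients, even with derivatives of at most linear growth, do not guarantee that the solution of a stochastic differential equation (SDE) at the final time can be approximated at a polynomial rate from finitely many values of the driving Brownian motion. This has raised the problem of finding explicit necessary and sufficient conditions for such a rate. We prove that no such condition can be checked by an algorithm. This holds already in each of two classes of SDEs with rational data and finite moments of all orders: energy conserving polynomial drift with additive noise, and linear plus energy conserving quadratic drift with linear noise. In each class we construct a single pair of coefficients and a computable sequence of initial values with the following property. If the $k$-th Turing machine halts on only finitely many inputs, then the $k$-th solution can be approximated with order $1/2$ from an equidistant grid. Otherwise no method achieves any polynomial order, even if it chooses the number and the location of its evaluations adaptively. Hence no recursively enumerable list of sufficient conditions, and no such list of obstructions, is complete. For equidistant methods the problem is $\Sigma^0_2$-complete.
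\end{abstract}

\maketitle

\section{Introduction}

Let $d,m\in\N$ and let $W$ be an $m$-dimensional Brownian motion. We consider the SDE
\begin{equation}\label{sde0}
\begin{aligned}
dX(t)&=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\quad t\in[0,1],\\
X(0)&=x_0,
\end{aligned}
\end{equation}
with $x_0\in\R^d$, $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$. We say that \eqref{sde0} admits a polynomial rate if, for some $\alpha>0$, the random variable $X(1)$ can be approximated with mean error $O(n^{-\alpha})$ from $n$ evaluations of $W$. M\"uller-Gronbach and Yaroslavtseva \cite{MGY} single out the description of these equations by explicit conditions on the coefficients as a fundamental problem. Gerencs\'er, Jentzen and Salimova \cite{GJS} formulate the same goal and ask for conditions that are both necessary and sufficient.

Many sufficient conditions are known. Order $1/2$ is achieved for globally Lipschitz coefficients \cite{Mar}, for monotone coefficients with polynomially growing derivatives \cite{HJK,Sab}, and under Lyapunov conditions that provide exponential moments \cite{HJ}. Energy conserving quadratic nonlinearities, as they occur in fluid dynamics, lie at the edge of this theory. For the two-dimensional Navier--Stokes equations, the rates in \cite{BM1,BM2} are polynomial for additive noise but only logarithmic for general multiplicative noise.

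In the opposite direction, Hairer, Hutzenthaler and Jentzen \cite{HHJ} found an SDE with smooth bounded coefficients for which the Euler scheme has no polynomial rate. This was extended to all non-adaptive methods in \cite{JMGY}, to adaptive methods in \cite{Y}, and to dimension two in \cite{GJS}. The equation constructed in \cite{MGY} has coefficients with derivatives of at most linear growth and defeats all non-adaptive methods. However, its solution has only finitely many moments, and an adaptive method achieves order one. Equations with additive noise, polynomially growing derivatives and finite moments whose solutions are not H\"older continuous in the initial value are given in \cite{JKMY}. The gap between the positive and the negative results has remained open; see \cite{DFJS} for a recent discussion.

In this article we show that the gap cannot be closed by any effective criterion. Consider the following two classes of equations \eqref{sde0}, in both of which $x_0$ is rational and $\mu,\sigma$ are polynomials with rational coefficients.
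\begin{itemize}
\item[($\cA$)] The matrix $\sigma$ is constant, and $\langle x,\mu(x)\rangle=0$ for all $x$.
\item[($\cQ$)] The map $\sigma$ is linear, and $\mu(x)=Ax+B(x)$ with a matrix $A$ and a homogeneous quadratic map $B$ such that $\langle x,B(x)\rangle=0$ for all $x$.
\end{itemize}
Membership in either class is easy to check. Every such equation has a unique strong solution, and
\begin{equation}\label{moments}
\EE\bigl[\sup_{t\in[0,1]}|X(t)|^p\bigr]<\infty\quad\text{for all }p\ge1,
\end{equation}
see, e.g., \cite[Chapter 2]{Mao}. In class $\cA$ the solution has Gaussian tails. In class $\cQ$ the derivatives of the coefficients grow at most linearly, as in \cite{MGY}, and the drift has the form of a Galerkin truncation of a fluid equation.

Let $S_k\subset\N_0$ be the set of inputs on which the $k$-th Turing machine halts, and fix $\gamma\in(0,1)$. In each of the two classes we construct one pair $(\mu,\sigma)$ and a computable sequence of initial values such that the $k$-th solution behaves as follows.
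\begin{itemize}
\item If $S_k$ is infinite, then for infinitely many $n$ every adaptive method that uses $n$ evaluations of $W$ on average has mean error at least $\exp(-(\ln n)^\gamma)$, see Theorem~\ref{t1}.
\item If $S_k$ is finite, then a method based on $W(1/n),\dots,W(1)$ has $p$-th mean error $O(n^{-1/2})$ for every $p$, see Theorem~\ref{t2}.
\end{itemize}
The set $\{k\colon S_k\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite[Chapter IV]{Soa}. So the existence of a polynomial rate is undecidable, even with an oracle for the halting problem, and neither the positive nor the negative instances can be enumerated, see Theorem~\ref{t3}. This applies, for instance, to every criterion that asks for polynomial Lyapunov functions satisfying a fixed system of polynomial inequalities. By Tarski's theorem such a criterion can be decided for each degree, so it defines a recursively enumerable set. If it is sufficient, it must therefore miss some equations that can be approximated with order $1/2$.

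Undecidability results for deterministic differential equations go back to \cite{Adl}; see also \cite{dCD,GBC}. We know of no earlier one for convergence rates of SDEs. We use several known ideas. Diophantine problems are turned into inequalities for elementary functions as in Richardson \cite{Ric}, starting from Matiyasevich's single-fold representations \cite{Mat}. A rare event switches on an amplifier of small errors, and the lower bound comes from reflecting a Brownian bridge, both as in \cite{JMGY,MGY}. The amplifiers of those papers need coefficients or solutions of superexponential size, which is impossible in our classes. We use shear-induced chaos \cite{LY,ELR} instead, in a form that conserves energy and has an explicit two-point motion. The quadratic switch in Section~\ref{ssQ} is modelled on the pump gate of Tao \cite{Tao}.

The article is organized as follows. Section~\ref{setting} contains the construction of the two equations. The results are stated in Section~\ref{results} and proved in Sections~\ref{proof1} and~\ref{proof2}. In Section~\ref{discuss} we comment on their sharpness and on what remains open.

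\section{Two SDEs with energy conserving polynomial drift}\label{setting}

We fix $\gamma\in(0,1)$ and put $K=\lfloor1/\gamma\rfloor+1$, so that $K\ge2$ and $K\gamma>1$. For $\varphi\in\R$ let $\zeta(\varphi)=(\cos\varphi,\sin\varphi)$, and let $J(x_1,x_2)=(-x_2,x_1)$. The letters $c,C$ denote positive constants that may change from line to line and may depend on $k$ and on the order of a moment.

\subsection{A test function}
We use the following theorem of Matiyasevich \cite{Mat}; see also \cite{JM}. Every recursively enumerable relation has an exponential Diophantine representation with base $2$ in which the unknowns, if they exist, are unique. Apply this to the relation $j\in S_k$ and count $j$ among the unknowns. We obtain $\ell\in\N$ and a polynomial $P$ with integer coefficients such that, for all $k\in\N_0$,
\begin{equation}\label{mat}
\#\bigl\{x\in\N_0^\ell\colon P(k,x_1,\dots,x_\ell,2^{x_1},\dots,2^{x_\ell})=0\bigr\}=\#S_k .
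\end{equation}

We express the relation $z=\exp(\lambda)$ by $\delta(\lambda,z)=0$, where
\[
\delta(\lambda,z)=\begin{cases}
\tfrac12(1+z)(1-\tanh(\lambda/2))-1=\dfrac{z-\exp(\lambda)}{1+\exp(\lambda)}&\text{for class }\cA,\\[1.5ex]
z-\exp(\lambda)&\text{for class }\cQ.
\end{cases}
\]
In both cases
\begin{equation}\label{delta}
|\delta(\lambda,z)|\le\tfrac12\quad\Longrightarrow\quad|z-\exp(\lambda)|\le2(1+|z|)\,|\delta(\lambda,z)|.
\end{equation}
Let $D=5\ell+3$ and write the points of $\R^D$ as
$w=\bigl(\theta_0,\lambda_0,\kappa_0,(x_i,z_i,\theta_i,\lambda_i,\kappa_i)_{i=1}^\ell\bigr)$.
Let $f_1,f_2,\dots$ be the finitely many functions
\begin{gather*}
(\theta_0-3)^2+\kappa_0^2-\tfrac14,\qquad\sin\theta_0,\qquad\delta(\lambda_0,2),\qquad P(k,x,z),\\
x_i-\kappa_i^2,\qquad\theta_i-\theta_0x_i,\qquad\sin\theta_i,\qquad\lambda_i-\lambda_0x_i,\qquad\delta(\lambda_i,z_i)\qquad(1\le i\le\ell).
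\end{gather*}
The variables $\theta_0$ and $\lambda_0$ serve to avoid the irrational constants $\pi$ and $\ln2$. With $N_0=\deg P+3$ put
\[
\rho(w)=2+|w|^2,\qquad F_k(w)=\rho(w)^{2N_0}\sum\nolimits_jf_j(w)^2,\qquad N=2N_0+2\deg P+3.
\]

\begin{lemma}\label{test}
If $S_k$ is finite, then the set $\{F_k\le1\}$ is bounded. If $S_k$ is infinite, then the set $\{F_k=0\}$ is unbounded, and each of its points $w^*$ of sufficiently large norm satisfies
\begin{equation}\label{nearzero}
F_k(w)\le\rho(w^*)^N\,|w-w^*|^2\quad\text{whenever }|w-w^*|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_k(w)\le1$ with $\rho=\rho(w)$ large. Then $|f_j(w)|\le\varepsilon=\rho^{-N_0}$ for all $j$. The first function forces $\theta_0\in[2.4,3.6]$, so the second gives $\theta_0=\pi+O(\varepsilon)$. By \eqref{delta}, $\lambda_0=\ln2+O(\varepsilon)$.

For $1\le i\le\ell$ there is $n_i\in\Z$ with $\theta_i=\pi n_i+O(\varepsilon)$. Hence $x_i=n_i+O(\rho\varepsilon)$ and $\lambda_i=n_i\ln2+O(\rho\varepsilon)$, and $n_i\ge0$ because $x_i\ge-\varepsilon$. By \eqref{delta}, $\exp(\lambda_i)=z_i+O(\rho\varepsilon)=O(\rho)$, so that $z_i=2^{n_i}+O(\rho^2\varepsilon)$. Therefore the integer $P(k,n_1,\dots,n_\ell,2^{n_1},\dots,2^{n_\ell})$ is $O(\rho^{\deg P+1}\varepsilon)=O(\rho^{-2})$, and so it vanishes. If $S_k$ is finite, then \eqref{mat} leaves finitely many possibilities for $(n_1,\dots,n_\ell)$. This bounds all coordinates of $w$.

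Conversely, each solution counted in \eqref{mat} is the $x$-part of a zero of $F_k$. So the zero set is unbounded if $S_k$ is infinite. At a zero $w^*$ we have $\exp(\lambda_i)\le\rho(w^*)$ for $0\le i\le\ell$. On the unit ball around $w^*$ all $f_j$ thus have gradients of size $O(\rho(w^*)^{\deg P+1})$, which gives \eqref{nearzero}.
\end{proof}

We put $L=3N+6K+21$. Note that $D$, $N$ and $L$ do not depend on $k$.

\subsection{The amplifier}
We split the driving Brownian motion as $W=(U,V,H)$, where $V$ is two-dimensional and $H$ is scalar. Both of our equations contain the system
\begin{equation}\label{core}
\begin{aligned}
d\varphi(t)&=\bigl(a(t)Y(t)+H(t)\bigr)\,dt,&\varphi(0)&=0,\\
dY(t)&=b(t)\,\langle\zeta(\varphi(t)),dV(t)\rangle,&Y(0)&=0,
\end{aligned}
\end{equation}
where $a$ and $b$ are continuous nonnegative processes adapted to the filtration of $U$. Given $U$ and $H$, this is an SDE with globally Lipschitz coefficients driven by $V$. We will see that it amplifies small perturbations exponentially, at a rate of order $(ab)^{2/3}$. The processes $a$ and $b$ are designed to become large only if a Gaussian process enters the set $\{F_k\le1\}$ far from the origin.

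\subsection{The equation with additive noise}\label{ssA}
Here $U$ is scalar, so $m=4$. Let $\Gamma$ be the skew-symmetric matrix with indices $0,\dots,D$ whose only nonzero entries are $\Gamma_{i+1,i}=1$ and $\Gamma_{i,i+1}=-1$. Let $\iota=(1,0,\dots,0)\in\R^{D+1}$ and
\[
dZ(t)=\Gamma Z(t)\,dt+\iota\,dU(t),\qquad Z(0)=0,\qquad w(t)=(Z_1(t),\dots,Z_D(t)).
\]
The paths of $w$ are continuously differentiable, and $w'$ is a linear function of $Z$. Put $G=\rho^LF_k$ and
\begin{equation}\label{gateA}
a(t)=\frac{\rho^L}{1+G^2}(w(t)),\qquad b(t)=1.
\end{equation}
With $(\varphi,Y)$ from \eqref{core} let
\[
Y^\perp(t)=\int_0^t\langle J\zeta(\varphi),dV\rangle,\qquad\eta=Y\zeta(\varphi)+Y^\perp J\zeta(\varphi).
\]
The process $X^k$ consists of the constant $k$, the processes $Z$, $H$, $\zeta(\varphi)$ and $\eta$, and the planar vectors
\begin{equation}\label{circles}
\zeta(\theta_i),\quad\bigl(\operatorname{sech}\tfrac{\lambda_i}2,\tanh\tfrac{\lambda_i}2\bigr)\quad(0\le i\le\ell),\qquad\Bigl(\frac{1-G^2}{1+G^2},\frac{2G}{1+G^2}\Bigr),
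\end{equation}
evaluated at $w(t)$.

\begin{lemma}\label{classA}
The process $X^k$ solves an equation of class $\cA$ whose coefficients do not depend on $k$ and whose initial value is computable from $k$.
\end{lemma}

\begin{proof}
Each vector $q=(q_1,q_2)$ in \eqref{circles} satisfies $q'=\omega Jq$, with
\[
\omega=\theta_i',\qquad\omega=\tfrac12q_1\lambda_i',\qquad\omega=(1+q_1)\,G',
\]
respectively. The function $G$ is a rational polynomial in $k$, $w$ and the vectors of the first two kinds. By the chain rule its time derivative $G'$ is a rational polynomial in $X^k$. The same is true of $a=\rho^L(1+q_1)/2$, where $q$ is the last vector in \eqref{circles}, and of $Y=\langle\zeta(\varphi),\eta\rangle$. With $\omega=aY+H$, It\^o's formula gives
\[
d\zeta(\varphi)=\omega J\zeta(\varphi)\,dt,\qquad d\eta=\omega J\eta\,dt+dV.
\]
Thus the noise is additive. The drift of each block of coordinates is either zero or a scalar polynomial times a skew-symmetric matrix applied to that block. Hence $\langle x,\mu(x)\rangle=0$. Finally $G(0)$ is a rational polynomial in $k$, so $X^k(0)$ is rational and computable.
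\end{proof}

\subsection{The equation with quadratic drift}\label{ssQ}
Here $U$ is $D$-dimensional. We first introduce a switch that remembers whether its input has been large.

\begin{lemma}\label{switch}
Let $\bar\Phi\ge1$ and let $\Phi\colon[0,1]\to(-\infty,\bar\Phi]$ be bounded and measurable. Then the system
\begin{equation}\label{gh}
g'=(\Phi-h)g+1,\qquad h'=g^2,\qquad g(0)=h(0)=0
\end{equation}
has a unique solution on $[0,1]$. It satisfies $0\le g\le\exp(\bar\Phi)$ and $0\le h\le2\bar\Phi+2$.
\end{lemma}

\begin{proof}
As long as the solution exists, $h\ge0$ and $g(t)=\int_0^t\exp\bigl(\int_s^t(\Phi-h)\bigr)ds\in[0,\exp(\bar\Phi)]$. So it exists on $[0,1]$. Integrating $(g^2/2)'\le(\bar\Phi-h)h'+g$ and using $\int_0^tg\le\sqrt{h(t)}$ we get $0\le\bar\Phi h-h^2/2+\sqrt h$. If $h\ge1$, this implies $h\le2\bar\Phi+2$.
\end{proof}

Put
\[
\psi_1(k,w)=\rho(w)^L(1-F_k(w)),\qquad\Phi(t)=\psi_1(k,U(t)).
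\]
Let $(g,h)$ solve \eqref{gh} with this input, and use \eqref{core} with
\begin{equation}\label{gateQ}
a(t)=1,\qquad b(t)=h(t).
\end{equation}
The function $\psi_1$ is a rational polynomial in $k$, $w$, $\sin\theta_i$ and $\exp(\lambda_i)$. Hence the constant $1$, the function $\psi_1$ and all its partial derivatives with respect to $w$ span a finite-dimensional vector space over $\Q$. Extend $\psi_1$ and $\psi_2=1$ to a basis $(\psi_j)_j$ of this space, and put
\[
\Psi=(\psi_j(k,U))_j,\qquad r=\Phi-h,\qquad\xi=(\Psi,g,r),\qquad X^k=(\xi,\ \xi\cos\varphi,\ \xi\sin\varphi,\ Y,\ H).
\]

\begin{lemma}\label{classQ}
The process $X^k$ solves an equation of class $\cQ$ whose coefficients do not depend on $k$ and whose initial value is computable from $k$.
\end{lemma}

\begin{proof}
The span of the $\psi_j$ is invariant under differentiation in $w$. By It\^o's formula, $\Psi$ solves a linear SDE with rational matrices that do not depend on $k$. Moreover, $dg=(rg+\Psi_2)\,dt$ and $dr=d\Psi_1-g^2\,dt$. Therefore
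\[
d\xi=(A_0\xi+g\,\Xi\xi)\,dt+\sum\nolimits_iC_i\xi\,dU_i
\]
with rational matrices $A_0,C_i$ and the skew-symmetric map $\Xi(\Psi,g,r)=(0,r,-g)$. For $\xi^c=\xi\cos\varphi$ and $\xi^s=\xi\sin\varphi$ it follows that
\begin{align*}
d\xi^c&=\bigl(A_0\xi^c+g\,\Xi\xi^c-(Y+H)\xi^s\bigr)\,dt+\sum\nolimits_iC_i\xi^c\,dU_i,\\
d\xi^s&=\bigl(A_0\xi^s+g\,\Xi\xi^s+(Y+H)\xi^c\bigr)\,dt+\sum\nolimits_iC_i\xi^s\,dU_i.
\end{align*}
The quadratic terms of the drift are orthogonal to the state. Since $h=\Psi_1-r$ is a linear form in $\xi$, the coefficients in $dY=h\cos\varphi\,dV_1+h\sin\varphi\,dV_2$ are linear forms in $\xi^c$ and $\xi^s$. The last coordinate has the differential $\Psi_2\,dH$. Finally, the entries of $X^k(0)$ are rational polynomials in $k$.
\end{proof}

\section{Lower and upper error bounds}\label{results}

An adaptive method evaluates $W$ at sites $s_1,s_2,\ldots\in[0,1]$, each of which is a measurable function of the values observed before. It stops after $\nu$ evaluations according to a measurable rule, and returns a measurable function $\widehat X$ of its data. See \cite[Section 4]{HHMG} for a formal definition. For an equation \eqref{sde0}, $n\in\N$ and $p\ge1$ put
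\begin{align*}
e_n^{\mathrm{ad}}&=\inf\bigl\{\EE[|X(1)-\widehat X|]\colon\widehat X\text{ is adaptive with }\EE[\nu]\le n\bigr\},\\
e_{n,p}^{\mathrm{eq}}&=\inf_{u\text{ measurable}}\bigl(\EE\bigl[|X(1)-u(W(\tfrac1n),W(\tfrac2n),\dots,W(1))|^p\bigr]\bigr)^{1/p}.
\end{align*}
Then $e_n^{\mathrm{ad}}\le e_{n,p}^{\mathrm{eq}}$. In the first two theorems $X=X^k$ is the process from Section~\ref{ssA} or the process from Section~\ref{ssQ}.

\begin{theorem}\label{t1}
If $S_k$ is infinite, then for infinitely many $n\in\N$,
\[
e_n^{\mathrm{ad}}\ge\exp\bigl(-(\ln n)^\gamma\bigr).
\]
In particular, $\limsup_{n\to\infty}n^\alpha e_n^{\mathrm{ad}}=\infty$ for every $\alpha>0$.
\end{theorem}

For all other values of $k$ the classical order is attained without adaption.

\begin{theorem}\label{t2}
If $S_k$ is finite, then for every $p\ge1$ there is $C\in(0,\infty)$ such that for all $n\in\N$,
\[
e_{n,p}^{\mathrm{eq}}\le C\,n^{-1/2}.
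\]
\end{theorem}

An equation of class $\cA$ or $\cQ$ is given by finitely many rational numbers, so a set of such equations can be viewed as a subset of $\N$. Recall that a set is $\Sigma^0_2$ if it has the form $\{x\colon\exists i\,\forall j\ (x,i,j)\in T\}$ with $T$ decidable. It is $\Sigma^0_2$-hard if every $\Sigma^0_2$ set is its preimage under a computable map, and $\Sigma^0_2$-complete if it has both properties.

\begin{theorem}\label{t3}
Let $\mathcal C$ be the class $\cA$ or the class $\cQ$.
\begin{itemize}
\item[(i)] Let $\mathcal P\subset\mathcal C$ contain all equations with $e_{n,p}^{\mathrm{eq}}=O(n^{-1/2})$ for every $p$, and only equations with $e_n^{\mathrm{ad}}=O(n^{-\alpha})$ for some $\alpha>0$. Then $\mathcal P$ is $\Sigma^0_2$-hard. In particular, neither $\mathcal P$ nor $\mathcal C\setminus\mathcal P$ is recursively enumerable.
\item[(ii)] The set of equations in $\mathcal C$ with $e_{n,1}^{\mathrm{eq}}=O(n^{-\alpha})$ for some $\alpha>0$ is $\Sigma^0_2$-complete.
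\end{itemize}
\end{theorem}

Part (i) covers the existence of a polynomial rate for equidistant, for non-adaptive and for adaptive methods, in any $p$-th mean. It also covers the existence of a method of any prescribed order $\alpha\in(0,1/2]$.

\section{Proof of Theorem \ref{t1}}\label{proof1}

We begin with the two-point motion of the amplifier in normalized form. The Lyapunov function is built in Khasminskii's way, from the logarithm of a norm and an angular corrector.

\begin{lemma}\label{growth}
There are absolute constants $\varepsilon_0,r_1\in(0,1)$ and $C_0\in(0,\infty)$ with the following property. Let $t^*>0$ and let $\alpha_1,\alpha_2\colon[0,t^*]\to[1,1+\varepsilon_0]$ be measurable. Let $v$ be a continuous local martingale and $u$ an adapted process on $[0,t^*]$, with deterministic initial values, such that $0<|u(0)|\le1$ and
\[
du=\alpha_1v\,dt,\qquad d\langle v\rangle=16\,\alpha_2^2\sin^2(u/2)\,dt.
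\]
Then $\vartheta=\inf\{t\colon|v(t)|\ge r_1\}\wedge t^*$ satisfies $\EE[\vartheta]\le C_0\bigl(1+\ln(1/|u(0)|)\bigr)$.
\end{lemma}

\begin{proof}
Put $\cL_t=\alpha_1(t)v\,\partial_u+8\alpha_2^2(t)\sin^2(u/2)\,\partial_v^2$, and let $\cL=v\,\partial_u+2u^2\partial_v^2$. For $q=(u+v)^2+u^2$ and $\Delta=v(v+2u)=q-2u^2$ we compute, on $\R^2\setminus\{0\}$,
\[
\cL\bigl(\tfrac12\ln q\bigr)=\frac{\Delta}{q}-\frac{2u^2\Delta}{q^2}=\frac{\Delta^2}{q^2}.
\]
This function is homogeneous of degree zero and vanishes only if $v/u\in\{0,-2\}$. Choose $\chi_0\in C_c^\infty(\R)$ with $\chi_0'=0$ and $\chi_0''=1$ at $0$ and at $-2$. The function $\chi_0(v/u)$ extends smoothly by zero to $\{u=0,v\ne0\}$. With $x=v/u$ we have $\cL\chi_0(v/u)=-x^2\chi_0'(x)+2\chi_0''(x)$, which equals $2$ for $x\in\{0,-2\}$. By compactness of the unit circle, there are $\varepsilon,c_1>0$ such that
\[
\Theta=\tfrac12\ln q+\varepsilon\chi_0(v/u)\quad\text{satisfies}\quad\cL\Theta\ge2c_1\quad\text{on }\R^2\setminus\{0\}.
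\]
The functions $\Theta-\ln|(u,v)|$, $v\,\partial_u\Theta$, $u\,\partial_v\Theta$ and $u^2\partial_v^2\Theta$ are homogeneous of degree zero, and hence bounded. Since $8\sin^2(u/2)/u^2\to2$ as $u\to0$, we can choose $\varepsilon_0,r_0\in(0,1)$ such that $\cL_t\Theta\ge c_1$ for $0<|(u,v)|\le r_0$.

Put $r_1=r_0/2$, take $u$ modulo $2\pi$ with representative in $[-\pi,\pi]$, and consider the strip $\{|v|\le r_1\}$. Let $\chi$ be smooth, equal to one on $\{|(u,v)|\le r_0\}$ and supported in $\{|(u,v)|\le2\}$. On the part of the strip where $|(u,v)|\ge r_0$, the function $\cL_t(\chi\Theta)$ is bounded. There we also have $|u|\ge r_0/2$, and so $\cL_t(v^2)\ge16\sin^2(r_0/4)$. Moreover, $\cL_t(v^2)\ge0$ everywhere. Hence, for $C_1$ large enough, $f=\chi\Theta+C_1v^2$ satisfies $\cL_tf\ge c_1$ on the whole strip without the origin.

On the strip, $f$ is bounded from above, tends to $-\infty$ at the origin, and satisfies $f(u,v)\ge\ln|u|-C$ for $0<|u|\le1$. Also $\sin(u/2)\,\partial_vf$ is bounded there. We may assume $|v(0)|<r_1$. By It\^o's formula, up to time $\vartheta$ the process $f(u,v)$ is the sum of a drift of rate at least $c_1$ and a martingale with bounded quadratic variation. In particular, $(u,v)$ does not reach the origin. Taking expectations gives $c_1\EE[\vartheta]\le\sup f-f(u(0),v(0))$, where the supremum is over the strip. This proves the claim.
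\end{proof}

Next we show that the amplifier is switched on with a probability that is not too small.

\begin{lemma}\label{on}
Let $S_k$ be infinite. There is $C_2\in(0,\infty)$ such that for arbitrarily large $R$ the following holds. There are a deterministic interval $I\subset[0,1]$ of length $\tau$, an event $\Omega_R\in\sigma(U)$ with $\PP(\Omega_R)\ge\exp(-C_2R)$, and $\sigma(U)$-measurable random variables $a_0,b_0$ such that, on $\Omega_R$,
\begin{equation}\label{oncond}
a_0,b_0\in[1,\exp(R)],\qquad\frac{a}{a_0},\frac{b}{b_0}\in[1,1+\varepsilon_0]\ \text{ on }I,\qquad(a_0b_0)^{2/3}\,\tau\ge R^{K+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w^*$ be a zero of $F_k$ and put $R=\rho(w^*)$. By Lemma~\ref{test}, $R$ can be taken arbitrarily large. Note that $\rho(w)/R\to1$ as $R\to\infty$, uniformly for $|w-w^*|\le1$.

\emph{The equation with additive noise.} Let $s=R^{-(L+N+1)/2}$. On the ball $\{|w-w^*|\le s\}$ we have $G\le2/R$ by \eqref{nearzero}. So on this ball the function $\rho^L/(1+G^2)$ equals $(1+o(1))R^L$, uniformly. Let $a_0$ be its minimum over the ball, let $b_0=1$, and put
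\[
\Omega_R=\bigl\{|w(\tfrac12)-w^*|\le s/2\bigr\}\cap\bigl\{\sup\nolimits_t|Z(t)|\le R\bigr\},\qquad\tau=\frac{s}{4R},\qquad I=[\tfrac12,\tfrac12+\tau].
\]
The vectors $\iota,\Gamma\iota,\dots,\Gamma^D\iota$ span $\R^{D+1}$, so $Z(1/2)$ has a nondegenerate Gaussian law. Since $|w^*|^2\le R$, we get
\[
\PP(\Omega_R)\ge c\,s^D\exp(-CR)-C\exp(-cR^2)\ge\exp(-C_2R).
\]
On $\Omega_R$ we have $|w'|\le2R$, so $w(t)$ stays in the ball for $t\in I$. Finally,
\[
a_0^{2/3}\tau\ge c\,R^{2L/3-(L+N+3)/2}=c\,R^{K+2}.
\]

\emph{The equation with quadratic drift.} Let $s=R^{-(N+1)/2}$. On the ball $\{|w-w^*|\le s\}$ we have $F_k\le1/R$, and hence $\psi_1\ge\Phi_0=R^L/4$. Consider the event that
\[
|U(\tfrac12)-w^*|\le s/2,\qquad\sup_{0\le t\le s^2}|U(\tfrac12+t)-U(\tfrac12)|\le s/2,\qquad\sup_{0\le t\le1}|U(t)|\le R.
\]
The second condition is independent of the first, and its probability does not depend on $R$. As above, the event has probability at least $\exp(-CR)$. We work on this event.

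We have $\Phi\le(2+R^2)^L$, so $h\le R^{3L}$ by Lemma~\ref{switch}. Suppose that $h(\frac12+s^2)\le\Phi_0/2$. Then $g'\ge\Phi_0g/2+1$ on $[\frac12,\frac12+s^2]$, and therefore $g(\frac12+t)\ge\frac2{\Phi_0}(\exp(\Phi_0t/2)-1)$ for $t\in[0,s^2]$. Since $\Phi_0s^2\ge R$, this gives
\[
h(\tfrac12+s^2)\ge\frac{s^2}2\Bigl(\frac2{\Phi_0}\Bigr)^2\bigl(\exp(R/4)-1\bigr)^2,
\]
which is a contradiction for large $R$. As $h$ is nondecreasing, we conclude that $R^L/8\le h\le R^{3L}$ on $[3/4,1]$.

Divide $[3/4,1]$ into $\lceil R\rceil$ intervals of equal length $\tau$. On at least one of them $h$ grows by a factor of at most $(8R^{2L})^{1/R}\le1+\varepsilon_0$. Hence there is a fixed one of these intervals, $I$, for which this happens on a subevent $\Omega_R\in\sigma(U)$ of probability at least $\exp(-CR)/\lceil R\rceil$. Let $a_0=1$ and let $b_0$ be the value of $h$ at the left endpoint of $I$. Then $b_0^{2/3}\tau\ge c\,R^{2L/3-1}\ge R^{K+1}$.
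\end{proof}

We now prove Theorem~\ref{t1}. Take a large $R$ from Lemma~\ref{on} and put
\[
n=\lfloor\exp(R^K)\rfloor,\qquad\varepsilon=\frac{\tau}{2n^2}.
\]
By \eqref{oncond} we have $\tau\ge\exp(-2R)$, so $\ln(1/\varepsilon)\le CR^K$. Let $\widehat X$ be an adaptive method with $\EE[\nu]\le n$. Divide the first half of $I$ into $n^2$ cells of length $\varepsilon$. The expected number of cells that contain an evaluation site in their interior is at most $n$. So there is a fixed cell $[t_0,t_1]$ such that the event $\Omega_0$ that no site lies in $(t_0,t_1)$ satisfies $\PP(\Omega_0^c)\le1/n$.

Let $\beta$ be twice the difference between $H$ and its linear interpolation on $[t_0,t_1]$, and let $\beta=0$ outside this cell. Then $\widetilde W=(U,V,H-\beta)$ is again a Brownian motion. We mark by a tilde all objects obtained from $\widetilde W$ in place of $W$. On $\Omega_0$ the method observes the same data for $W$ and $\widetilde W$, so it returns the same value. By the triangle inequality, the Cauchy--Schwarz inequality and \eqref{moments},
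\begin{equation}\label{flip}
2\,\EE[|X(1)-\widehat X|]\ge\EE\bigl[|X(1)-\widetilde X(1)|\,1_{\Omega_0}\bigr]\ge\EE[|X(1)-\widetilde X(1)|]-Cn^{-1/2}.
\end{equation}

It remains to bound the last expectation from below. Put $u=\varphi-\widetilde\varphi$ and $v=Y-\widetilde Y$. The processes $a$ and $b$ are the same for $W$ and $\widetilde W$. Conditionally on $(U,H)$, the process $v$ is a square integrable martingale in the filtration of $V$. We have $u=v=0$ on $[0,t_0]$, and since $|\zeta(\varphi)-\zeta(\widetilde\varphi)|=2|\sin(u/2)|$,
\begin{equation}\label{twopoint}
du=(av+\beta)\,dt,\qquad d\langle v\rangle=4b^2\sin^2(u/2)\,dt.
\end{equation}
In the next two steps we fix a path of $U$ in $\Omega_R$.

\emph{Creation of a small difference.} Let $\|\cdot\|$ be the conditional $L^2$-norm given $(U,H)$, and take suprema over $t\in[t_0,t_1]$. By \eqref{twopoint} and Doob's inequality, $\|\sup|v|\|\le4b_0\sqrt\varepsilon\,\|\sup|u|\|$. Hence
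\[
\Bigl\|\sup\Bigl|u(t)-\int_{t_0}^t\beta\Bigr|\Bigr\|\le8a_0b_0\varepsilon^{3/2}\,\|\sup|u|\|.
\]
The factor $8a_0b_0\varepsilon^{3/2}$ is at most $8\exp(2R)n^{-3}$, which tends to zero as $R\to\infty$. So $\|\sup|u|\|\le2\int|\beta|$. Since $\EE[\beta(t)^2]\le\varepsilon$, the difference $u(t_1)-\int\beta$ has conditional $L^2$-norm $o(\varepsilon^{3/2})$ given $U$, uniformly on $\Omega_R$. The variable $\int\beta$ is independent of $U$ and has the law $\mathcal N(0,\varepsilon^3/3)$. For large $R$ we obtain
\begin{equation}\label{seed}
\PP\bigl(\varepsilon^{3/2}/10\le|u(t_1)|\le1\,\big|\,U\bigr)\ge\tfrac12.
\end{equation}

\emph{Amplification.} Condition also on $H$ and on $V$ up to time $t_1$, and assume that the event in \eqref{seed} occurs. Put $\Lambda=(a_0b_0/2)^{2/3}$. By \eqref{oncond} and \eqref{twopoint}, the pair
\[
u(t_1+t/\Lambda),\qquad\frac{a_0}{\Lambda}\,v(t_1+t/\Lambda),\qquad0\le t\le t^*=\Lambda\tau/2,
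\]
satisfies the assumptions of Lemma~\ref{growth}. Here $t^*\ge R^{K+1}/4$, whereas the lemma gives $\EE[\vartheta]\le CR^K$. By Markov's inequality, $|v|$ reaches the level $r_1\Lambda/a_0$ before time $1$ with conditional probability at least $1/2$, provided $R$ is large. This level is at least $r_1\exp(-R)$.

Together with \eqref{seed} and Doob's maximal inequality for the martingale $v$, this yields $\EE[|v(1)|\mid U]\ge r_1\exp(-R)/4$ on $\Omega_R$. Therefore
\begin{equation}\label{Ydiff}
\EE[|Y(1)-\widetilde Y(1)|]\ge\exp(-CR).
\end{equation}

In Section~\ref{ssQ} the process $Y$ is a coordinate of $X$, and in Section~\ref{ssA} we have $Y=\langle\zeta(\varphi),\eta\rangle$. In both cases $|Y-\widetilde Y|\le(1+|\widetilde X|)\,|X-\widetilde X|$. By the Cauchy--Schwarz inequality and \eqref{moments},
\[
\EE[|Y(1)-\widetilde Y(1)|]\le C\,\bigl(\EE[|X(1)-\widetilde X(1)|]\bigr)^{1/2}.
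\]
We combine this with \eqref{flip} and \eqref{Ydiff}. All constants are independent of the method and of the cell, so
\[
e_n^{\mathrm{ad}}\ge\exp(-CR)-Cn^{-1/2}.
\]
Since $\ln n\ge R^K/2$, $K\ge2$ and $K\gamma>1$, the right-hand side exceeds $\exp(-(\ln n)^\gamma)$ for large $R$. This proves Theorem~\ref{t1}. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{proof2}

Assume that $S_k$ is finite. For $n\in\N$ put $\ut t=\lfloor nt\rfloor/n$, and write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. A process depending on $n$ is called \emph{small} if for every $p$ its $L^p$-norm is $O(n^{-1/2})$, uniformly in $t\in[0,1]$.

\begin{lemma}\label{off}
There are processes $\widehat a,\widehat b$ that are constant on each interval $[j/n,(j+1)/n)$ and are functions of $U(1/n),\dots,U(1)$, such that $a-\widehat a$ and $b-\widehat b$ are small and $a,b,\widehat a,\widehat b$ are bounded by a constant independent of $n$. Moreover, every coordinate of $X(1)$ that depends on $U$ only can be approximated by a function of $U(1/n),\dots,U(1)$ with error $O(n^{-1/2})$ in every $L^p$.
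\end{lemma}

\begin{proof}
Consider the equation with additive noise. We have $Z(t)=\int_0^t\exp((t-s)\Gamma)\,\iota\,dU(s)$. Put
\[
\widehat Z(t)=\int_0^{\ut t}\exp\bigl((\ut t-\ut s)\Gamma\bigr)\,\iota\,dU(s).
\]
The difference $Z-\widehat Z$ is centered Gaussian with variance $O(1/n)$, so it is small. The function $\rho^L/(1+G^2)$ and the functions in \eqref{circles} have gradients of polynomial growth. Evaluating them at $(\widehat Z_1,\dots,\widehat Z_D)$ in place of $w$ thus causes a small error. The function $\rho^L/(1+G^2)$ is at most one on $\{F_k>1\}$, and it is bounded on $\{F_k\le1\}$ by Lemma~\ref{test}. This proves the claim, with $\widehat b=1$.

Consider the equation with quadratic drift. The vector $\Psi(1)$ is a function of $U(1)$. By Lemma~\ref{test}, the function $\psi_1(k,\cdot)$ is negative outside a bounded set, so it is bounded from above by some $\bar\Phi\ge1$. Let $(\widehat g,\widehat h)$ solve \eqref{gh} with the input $\widehat\Phi(t)=\Phi(\ut t)$. By Lemma~\ref{switch}, $g,h,\widehat g,\widehat h$ are bounded by a constant. We have
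\[
(g-\widehat g)'=(\Phi-h)(g-\widehat g)+\widehat g\,\bigl(\Phi-\widehat\Phi-(h-\widehat h)\bigr),\qquad(h-\widehat h)'=(g+\widehat g)(g-\widehat g),
\]
and $\Phi-h\le\bar\Phi$. Gronwall's inequality yields
\[
\sup_t\bigl(|g-\widehat g|+|h-\widehat h|\bigr)(t)\le C\int_0^1|\Phi-\widehat\Phi|\,dt.
\]
The gradient of $\psi_1(k,\cdot)$ grows at most exponentially, so $\Phi-\widehat\Phi$ is small. Hence $g-\widehat g$ and $h-\widehat h$ are small. As $\widehat h'$ is bounded, we can take $\widehat a=1$ and $\widehat b(t)=\widehat h(\ut t)$.
\end{proof}

We turn to the proof of Theorem~\ref{t2}. Enlarge the filtration by including all of $U$ at time zero; then $(V,H)$ remains a Brownian motion. Define the Euler scheme
\[
\widehat\varphi(t)=\int_0^t\bigl(\widehat a(s)\widehat Y(\ut s)+H(\ut s)\bigr)\,ds,\qquad\widehat Y(t)=\int_0^t\widehat b(s)\,\langle\zeta(\widehat\varphi(\ut s)),dV(s)\rangle.
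\]
Its values at the grid points are functions of $W(1/n),\dots,W(1)$. Since $a,b,\widehat a,\widehat b$ and $\zeta$ are bounded, the processes $\varphi,Y,\widehat\varphi,\widehat Y,H$ have moments that are bounded uniformly in $n$ and $t$, and their increments over $[\ut t,t]$ are small. For $p\ge2$ put
\[
\Delta_p(t)=\sup_{s\le t}\bigl(\|\varphi(s)-\widehat\varphi(s)\|_p+\|Y(s)-\widehat Y(s)\|_p\bigr).
\]
Lemma~\ref{off}, the Lipschitz continuity of $\zeta$ and the inequalities of H\"older and Burkholder--Davis--Gundy give
\[
\Delta_p(t)^2\le\frac Cn+C\int_0^t\Delta_p(s)^2\,ds.
\]
So $\varphi-\widehat\varphi$ and $Y-\widehat Y$ are small. For the equation with additive noise it follows that $Y^\perp-\int_0^\cdot\langle J\zeta(\widehat\varphi(\ut s)),dV(s)\rangle$ is small as well.

Every coordinate of $X(1)$ is a polynomial in the quantities that we have approximated, in $\zeta(\varphi(1))$ and in $H(1)$. All of them have finite moments of all orders, so H\"older's inequality completes the proof of Theorem~\ref{t2}. \qed

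\medskip

We finally prove Theorem~\ref{t3}. By Lemmas~\ref{classA} and~\ref{classQ}, the map that sends $k$ to the equation for $X^k$ is computable and takes values in $\mathcal C$. By Theorems~\ref{t1} and~\ref{t2}, the preimage of $\mathcal P$ under this map is the $\Sigma^0_2$-complete set $\{k\colon S_k\text{ is finite}\}$. This proves (i), and also the hardness in (ii).

It remains to show that the set in (ii) is $\Sigma^0_2$. The conditional expectation of $X(1)$ given $W(1/n),\dots,W(1)$ has $L^1$-error at most $2e_{n,1}^{\mathrm{eq}}$, and its $L^3$-error is bounded by \eqref{moments}. Hence $e_{n,1}^{\mathrm{eq}}\le e_{n,2}^{\mathrm{eq}}\le C(e_{n,1}^{\mathrm{eq}})^{1/4}$. So an equation belongs to the set in (ii) if and only if
\begin{equation}\label{sigma2}
\exists j\in\N\ \ \forall n\in\N\colon\quad e_{n,2}^{\mathrm{eq}}\le j\,n^{-1/j}.
\end{equation}

We claim that $e_{n,2}^{\mathrm{eq}}$ can be computed from the equation and from $n$ to any rational accuracy $\varepsilon>0$. The usual proof of \eqref{moments} gives a computable bound for $\EE[\sup_t|X(t)|^4]$. Let $\Pi$ be the projection onto a cube $[-R,R]^d$, and let $X^R$ solve \eqref{sde0} with the coefficients $\mu\circ\Pi$ and $\sigma\circ\Pi$. Then $X^R=X$ unless $X$ leaves the cube, so we can compute $R$ with $\|X(1)-\Pi X^R(1)\|_2\le\varepsilon/4$.

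The truncated coefficients have computable bounds and Lipschitz constants. By the standard error estimate for the Euler scheme, we can compute a multiple $n'$ of $n$ such that the projected Euler approximation $X^*$ of $X^R(1)$ with $n'$ steps satisfies $\|X(1)-X^*\|_2\le\varepsilon/2$. Thus $e_{n,2}^{\mathrm{eq}}$ differs by at most $\varepsilon/2$ from
\[
\bigl(\tfrac12\,\EE[|X^*-X^{**}|^2]\bigr)^{1/2},
\]
where $X^{**}$ is a conditionally independent copy of $X^*$ given $W(1/n),\dots,W(1)$. This expectation is a finite-dimensional Gaussian integral of an explicitly given bounded continuous function, and so it is computable. This proves the claim.

Consequently, the inequality in \eqref{sigma2} is equivalent to a decidable statement preceded by one universal quantifier over the accuracy. So \eqref{sigma2} defines a $\Sigma^0_2$ set. \qed

\section{Discussion}\label{discuss}

Theorem~\ref{t3} shows that the characterization problem of \cite{MGY,GJS} has no effective solution, even for equations whose well-posedness and moment bounds follow from an energy identity. It does not exclude an analytic characterization in terms of the solution or its flow. It does show that such a characterization cannot be verified from the coefficients and the initial value in general. Two choices of $k$ illustrate this. If $S_k$ is the set of twin primes, our equations admit a polynomial rate exactly if the twin prime conjecture is false. If $S_k$ is the set of codes of proofs of a contradiction in ZFC, they admit a polynomial rate exactly if ZFC is consistent.

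The degrees in class $\cQ$ cannot be lowered. Affine coefficients always allow order $1/2$. Additive noise together with an energy conserving drift of degree at most three always allows a polynomial rate, by the following standard argument.

Take an equation of class $\cA$ whose drift has degree at most $q$, where $q\ge3$. It\^o's formula for $(1+|X|^2)^{1/2}$ shows that $\sup_t|X(t)|$ has Gaussian tails. Truncate the drift at radius $R$, apply the Euler scheme and project the result onto the ball of radius $R$. The mean error is at most $CR^q\exp(CR^{q-1})\,n^{-1/2}+C\exp(-cR^2)$. Taking for $R^{q-1}$ a small multiple of $\ln n$ gives
\[
e_{n,1}^{\mathrm{eq}}\le C\exp\bigl(-c\,(\ln n)^{2/(q-1)}\bigr).
\]
For $q=3$ this is a polynomial rate. For general $q$ it shows that, in class $\cA$, the form of the lower bound in Theorem~\ref{t1} cannot be improved.

The proof of Theorem~\ref{t1} also applies with $F_k$ replaced by zero. Then Lemma~\ref{on} holds for all large $R$, and the lower bound holds for all large $n$. In class $\cQ$ this gives an equation with derivatives of at most linear growth and with finite moments of all orders for which $n^\alpha e_n^{\mathrm{ad}}\to\infty$ for every $\alpha>0$. So the first and the last question in \cite[Section 6]{MGY} have affirmative answers.

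Several questions are left open. The dimension of our equations, and the degree in class $\cA$, are fixed but large, because they depend on the polynomial $P$. We do not know whether the problem is undecidable in class $\cA$ already for degree four, nor from which dimension on it is undecidable. Our noise is degenerate, and the construction relies on algebraic relations between the coordinates that hold for the chosen initial values. We therefore do not treat uniformly elliptic equations, or the property of admitting a polynomial rate for every initial value. Finally, for adaptive methods we have proved $\Sigma^0_2$-hardness, but not that the problem belongs to $\Sigma^0_2$.

\end{document}
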